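\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\BIS}{\mathsf{\#BIS}}
\newcommand{\LSM}{\mathsf{\#LSMDownsets}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Fh}{\widehat F}
\DeclareMathOperator{\poly}{poly}
\newcommand{\problem}[3]{\begin{description}
\item[\textnormal{\textit{Name}}] #1
\item[\textnormal{\textit{Instance}}] #2
\item[\textnormal{\textit{Output}}] #3
\end{description}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Log-supermodular counting at logarithmic width]
{An FPRAS for log-supermodular counting\\ at logarithmic width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counting independent sets in a bipartite graph is a special case of summing a
log-supermodular weight over the downsets of a partial order. If the order has
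$n$ elements and width~$w$, enumeration takes time $n^{O(w)}$. We give a
randomised approximation scheme whose running time is $2^{O(w)}$ times a fixed
polynomial, and hence an FPRAS when the width is logarithmic. No assumption is
made about the strength or locality of the interactions. The algorithm is based
on a concave programme that branches just two ways on each chain, however long
the chain may be. As one consequence, there is an FPRAS for independent sets in
bipartite graphs in which the neighbourhoods on one side form $O(\log n)$ chains
under inclusion. Exact counting is $\mathsf{W[1]}$-hard when parameterised by
the number of chains.
\end{abstract}

\maketitle

\section{Overview}

Our starting point is the following problem.
\problem{$\BIS$.}{A bipartite graph $G$.}{The number of independent sets of~$G$.}
Dyer et al.~\cite{DGGJ} showed that many counting problems are equivalent to
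$\BIS$ as far as approximation is concerned. Counting the downsets of a partial
order is one of them, and the ferromagnetic Ising model with local fields was
later added to the list~\cite{GJ07}. It is not known whether these problems have
a fully polynomial randomised approximation scheme (FPRAS). Ge and
\v Stefankovi\v c~\cite{GS} proposed a Markov chain that might have supplied
one, but Goldberg and Jerrum~\cite{GJ12} showed that its mixing time can be
exponential. Their graphs have two phases of comparable weight, separated by a
bottleneck. Polynomial-time algorithms are known in various special cases, for
example when one side has maximum degree five~\cite{LL}, and for the weighted
problem on expanders at high fugacity~\cite{JKP}.

Liu and Yin~\cite{LY} have recently shown how to compare phases without having to
move between them. Using concave optimisation, they approximate $\BIS$ on all
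$n$-vertex graphs in time $\exp(O(n^{1/3}\log^{4/3}n))$. The only structure they
need is log-supermodularity. We work at the same level of generality, and allow
an arbitrary finite distributive lattice.
\problem{$\LSM$.}{A partial order $P$ on $n$ elements, and a positive function
$W$ on its downsets such that $W(D\cup D')\,W(D\cap D')\geq W(D)\,W(D')$ for all
downsets $D$ and~$D'$.}{$Z=\sum_D W(D)$, the sum being over all downsets of~$P$.}
The function $W$ is accessed only by evaluating it.

The natural measure of dimension for this problem is the \emph{width} $w$ of~$P$,
that is, the size of a largest antichain. For example, if $P$ consists of $w$
unrelated chains of $q$ elements each, then $W$ is a totally positive
(MTP$_2$) function on the grid $\{0,\ldots,q\}^w$. There can be as many as
$(1+n/w)^w$ downsets, so enumeration takes polynomial time only for bounded~$w$.
The bound of Liu and Yin depends on the number of Boolean variables, which
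here is~$n$, and gains nothing from small width.

We show that $Z$ can be approximated in time $2^{O(w)}$ times a fixed polynomial
(Theorem~\ref{thm:main}). At width $\Theta(\log n)$, this replaces the
$n^{\Theta(\log n)}$ cost of enumeration by an FPRAS\null. For $\BIS$, the parameter $w$
may be taken to be the largest number of vertices on one side that have degree
at least six and pairwise incomparable neighbourhoods
(Corollary~\ref{cor:bis}). Exact counting is $\mathsf{W[1]}$-hard for this
parameter (Theorem~\ref{thm:hard}). For unrestricted width, the method gives a
deterministic polynomial-time approximation within a factor $w^{O(w)}$, which
depends on neither $n$ nor the weights (Theorem~\ref{thm:poly}). We do not settle
whether $\BIS$ itself has an FPRAS\null. A general bipartite graph has $w$ of
order~$n$, and there the algorithm of~\cite{LY} is much faster than ours.

Other parameterisations of $\BIS$, by the size of the independent set, were
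studied by Curticapean et al.~\cite{CDFGL}. In the special case $W\equiv1$, one
can count exactly by eliminating chains in the manner of Chan~\cite{Chan}, at the
cost of a case analysis with $w^{O(w)}$ branches. Theorem~\ref{thm:hard} indicates
that no such method is available for general weights.

The framework we use comes from~\cite{LY}, which in turn is related to the
variational bounds of \cite{HJ} and~\cite{DK}. A sequential sampler is relaxed to
a fractional one, its energy is measured by the Lov\'asz extension, and it is
rounded by a common random threshold. Liu and Yin also observe that, by concavity,
one may average over part of the sampler's randomness. They use one random input
for each Boolean variable, and measure entropy by a linear functional. The new
ingredient here is a nonlinear, concave measure of entropy that needs only
\emph{one bit of input for each chain}. The bit says whether the sampler lands in
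the lower or the upper half of its conditional distribution. Although the chain
may carry $\log n$ units of entropy, the two averaged half-distributions are enough
to recover all of it but an additive constant. The resulting programme has only
$2^w n$ variables, and can be solved outright.

\section{The concave programme}

We begin with some conventions. Logarithms are natural, and $H$ denotes entropy.
Write $N$ for the size of the instance, and assume that $1\leq n\leq N$ and
$|\log W|\leq N$. We assume a deterministic routine that, given $D$ and $\eta>0$,
returns a rational within $\eta$ of $\log W(D)$ in time $\poly(N,1/\eta)$. A
\emph{randomised approximation scheme} takes an instance and
$\varepsilon\in(0,1)$, and with probability at least $\frac34$ returns a number
between $e^{-\varepsilon}Z$ and $e^{\varepsilon}Z$. It is an FPRAS if it runs in
time $\poly(N,1/\varepsilon)$.

It is convenient to replace $\log W$ by a rational function that is exactly
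supermodular. Let $L(D)$ be the output of the routine for $\eta=1/(12n^2)$, and put
$F(D)=L(D)+2\eta|D|^2$. Then
\begin{equation}\label{eq:F}
|F(D)-\log W(D)|\leq\tfrac14 .
\end{equation}
If $D$ and $D'$ are incomparable then
$$
|D\cup D'|^2+|D\cap D'|^2-|D|^2-|D'|^2=2\,|D\setminus D'|\,|D'\setminus D|\geq2,
$$
so the quadratic term makes up for the four evaluation errors. Hence
$F(D\cup D')+F(D\cap D')\geq F(D)+F(D')$ for all downsets $D$ and~$D'$.

Let $\Ord$ be the polytope of functions $g:P\to[0,1]$ such that $g(p)\geq g(p')$
whenever $p\leq p'$. The level sets of any $g\in\Ord$ are downsets, and the
\emph{Lov\'asz extension} of $F$ is
$$
\Fh(g)=\int_0^1F\big(\{p\mid g(p)>\theta\}\big)\,d\theta .
$$
We need the following standard fact~\cite{Lov}.

\begin{lemma}\label{lem:lovasz}
For a linear extension $p_1,\ldots,p_n$ of $P$, put $D_i=\{p_1,\ldots,p_i\}$.
For all $g\in\Ord$,
$$
\Fh(g)\leq F(\emptyset)+\sum_{i=1}^n g(p_i)\big(F(D_i)-F(D_{i-1})\big),
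$$
with equality if $g(p_1)\geq\cdots\geq g(p_n)$. In particular, $\Fh$ is concave
on~$\Ord$.
\end{lemma}

\begin{proof}
If $D$ is a downset and $p_i\in D$, supermodularity gives
$F(D\cap D_i)-F(D\cap D_{i-1})\leq F(D_i)-F(D_{i-1})$. Summing over these $i$ proves
the inequality for the indicator of~$D$, with equality if $D$ is one of the~$D_i$.
Now integrate over the level sets of~$g$. Every $g\in\Ord$ is non-increasing along
some linear extension, so $\Fh$ is a minimum of affine functions.
\end{proof}

Partition $P$ into chains $C_1,\ldots,C_w$. This is possible by Dilworth's theorem,
and can be done in polynomial time by bipartite matching~\cite{Ful}. A downset $D$
is determined by its \emph{coordinates} $x_k=|D\cap C_k|$. A \emph{prefix} is a
sequence $x=(x_1,\ldots,x_k)$, with $0\leq k\leq w$, consisting of the first $k$
coordinates of some downset.

A \emph{profile} is a sequence
$1=\alpha_0\geq\alpha_1\geq\cdots\geq\alpha_q\geq\alpha_{q+1}=0$. It lists the
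tail probabilities of the distribution on $\{0,\ldots,q\}$ that gives mass
$\alpha_a-\alpha_{a+1}$ to~$a$. A point $g\in\Ord$ has a profile on each chain
$c_1<\cdots<c_q$, namely $\alpha_a=g(c_a)$ for $1\leq a\leq q$. For two profiles
with $\alpha\leq\beta$ coordinatewise, define
\begin{equation}\label{eq:rho}
\rho_a=\tfrac12(\alpha_a-\alpha_{a+1})+\tfrac12(\beta_a-\beta_{a+1}),\qquad
\Delta_a=\beta_a-\alpha_{a+1},
\end{equation}
and
$$
h(\alpha,\beta)=\sum_{a=0}^q\rho_a\log\frac{\Delta_a}{\rho_a},
$$
where terms with $\rho_a=0$ are zero. Note that $0\leq\rho_a\leq\Delta_a\leq1$. On
this range the summand is continuous, and
\begin{equation}\label{eq:tangent}
\rho\log(\Delta/\rho)=\inf_{t\geq0}\big((t-1)\rho+e^{-t}\Delta\big).
\end{equation}
So $h$ is a concave function of the pair $(\alpha,\beta)$.

A \emph{plan} is a family $g=(g^s)$ of points of $\Ord$, indexed by
$s\in\{0,1\}^w$, that satisfies the following conditions for every~$k$.
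\begin{enumerate}
\item[(a)] The profile of $g^s$ on $C_k$ depends only on $s_1,\ldots,s_k$.
\item[(b)] If $\alpha^{k,s}$ and $\beta^{k,s}$ denote this profile when $s_k$ is
reset to $0$ and to $1$ respectively, then $\alpha^{k,s}\leq\beta^{k,s}$.
\end{enumerate}
The \emph{value} of the plan is
$$
\Psi(g)=\Ex_s\Big[\Fh(g^s)+\sum_{k=1}^w h(\alpha^{k,s},\beta^{k,s})\Big],
$$
where $s$ is uniform. A plan \emph{respects} the prefix $(x_1,\ldots,x_k)$ if, for
every $s$ and every $j\leq k$, the restriction of $g^s$ to $C_j$ is the indicator
of the lowest $x_j$ elements. In that case the first $k$ of the $h$-terms vanish.
Let $\Lambda(x)$ be the largest value of a plan respecting~$x$. These plans form a
non-empty polytope, so the maximum exists. Write $\Lambda$ for the value at the
empty prefix. If $x$ has length $w$ and describes the downset $D$, then
$\Lambda(x)=F(D)$.

\begin{lemma}\label{lem:solve}
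Given a prefix $x$, a positive rational $z(x)$ with
$|\log z(x)-\Lambda(x)|\leq\frac1{25}$ can be computed deterministically in time
$2^{O(w)}\poly(N)$.
\end{lemma}

\begin{proof}
Let $\gamma=1/(300n)$. In \eqref{eq:tangent}, restrict $t$ to the multiples of
$\gamma$ between $0$ and $\lceil\log(1/\gamma)\rceil$, and round each $e^{-t}$ to a
multiple of~$\gamma$. The expression being minimised is $1$-Lipschitz in~$t$, and
its only decreasing term is at most $\gamma$ beyond the cut-off. So the infimum
changes by at most $3\gamma$. For each $s$ there are $n+w\leq2n$ summands, and hence
$\Psi$ changes by at most $\frac1{50}$.

Introduce a variable for each summand and for each $\Fh(g^s)$, bounded above by
the relevant affine functions. This gives a rational linear programme with
$O(2^wn)$ variables and coefficients of polynomial length. The constraints for
$\Fh(g^s)$ are those of Lemma~\ref{lem:lovasz}, and the tightest is found by
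sorting $g^s$. The other constraints can be listed. A rational linear programme
with a polynomial-time separation routine can be solved in polynomial time
\cite[Thm~6.4.9]{GLS}. Finally, exponentiate the optimum to within a factor
$e^{1/50}$.
\end{proof}

\section{An approximation scheme}

The next lemma explains the definition of~$h$. Its first part turns a pair of
profiles into entropy, and its second part turns entropy into a pair of profiles.
In both parts the loss is independent of~$q$.

\begin{lemma}\label{lem:chain}
\textup{(i)} Let $\alpha\leq\beta$ be profiles, let $u$ and $\theta$ be independent
and uniform on $(0,1)$, and let $X$ be the number of $a\in\{1,\ldots,q\}$ with
$(1-u)\alpha_a+u\beta_a>\theta$. Then
$$H(X\mid\theta)\geq h(\alpha,\beta)-\log2.$$

\textup{(ii)} Every distribution $\nu$ on $\{0,\ldots,q\}$ can be written as
$\frac12(\nu_0+\nu_1)$, where the distributions $\nu_0$ and $\nu_1$ have profiles
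$\alpha\leq\beta$ satisfying
$$h(\alpha,\beta)\geq H(\nu)-1.$$
\end{lemma}

\begin{proof}
(i) Apart from its boundary, the event $X=a$ is the region
$$
T_a=\big\{(u,\theta)\in[0,1]^2\bigm|
(1-u)\alpha_{a+1}+u\beta_{a+1}\leq\theta\leq(1-u)\alpha_a+u\beta_a\big\}.
$$
This region is convex and has area $\rho_a$. Regard $\theta$ as the vertical
coordinate. Then $(0,\alpha_{a+1})$ is a lowest point of $T_a$ and $(1,\beta_a)$ is
a highest point, and their heights differ by~$\Delta_a$. Suppose the horizontal
section at height $\theta$ has length~$\ell$. Joining it to these two points gives
two triangles inside $T_a$, with disjoint interiors and total area
$\ell\Delta_a/2$. Thus $\Pr(X=a\mid\theta)\leq2\rho_a/\Delta_a$ whenever
$\rho_a>0$. Since $\Pr(X=a)=\rho_a$, we obtain
$$
H(X\mid\theta)\geq\sum_a\rho_a\log\frac{\Delta_a}{2\rho_a}=h(\alpha,\beta)-\log2.
$$

(ii) Let $\sigma$ be the profile of $\nu$. Split $\nu$ at its median, by setting
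$$
\alpha_a=\max(2\sigma_a-1,0)\quad\text{and}\quad\beta_a=\min(2\sigma_a,1).
$$
These are profiles with $\alpha\leq\beta$ and $\alpha+\beta=2\sigma$, so
$\rho_a=\nu(a)$. For every $t\in[\sigma_{a+1},\sigma_a]$,
$$
\Delta_a\geq\min(2t,1)-\max(2t-1,0)=2\min(t,1-t).
$$
These intervals have lengths $\nu(a)$ and tile $[0,1]$. Therefore
$$
h(\alpha,\beta)-H(\nu)=\sum_a\nu(a)\log\Delta_a
\geq\int_0^1\log\big(2\min(t,1-t)\big)\,dt=-1.\qedhere
$$
\end{proof}

Using the first part, we show that no plan has too large a value.

\begin{lemma}\label{lem:upper}
$\Lambda\leq\log\sum_De^{F(D)}+w\log2$.
\end{lemma}

\begin{proof}
Let $g$ be a plan. For $u\in[0,1]^w$, put
$$
\lambda_s(u)=\prod_{k=1}^wu_k^{s_k}(1-u_k)^{1-s_k}
\quad\text{and}\quad g^u=\sum_s\lambda_s(u)\,g^s\in\Ord.
$$
Define $\alpha^{k,u}$ and $\beta^{k,u}$ by the same convex combination. By (a) and
(b), these two profiles depend only on $u_1,\ldots,u_{k-1}$ and satisfy
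$\alpha^{k,u}\leq\beta^{k,u}$. Moreover, the profile of $g^u$ on $C_k$ is
$(1-u_k)\alpha^{k,u}+u_k\beta^{k,u}$.

Choose $u_1,\ldots,u_w$ and $\theta$ independently and uniformly from $(0,1)$, so
that $\Ex\lambda_s(u)=2^{-w}$. Let $D=\{p\mid g^u(p)>\theta\}$, and let
$X_1,\ldots,X_w$ be the coordinates of this random downset. By concavity
of~$\Fh$,
$$
\Ex F(D)=\Ex_u\Fh(g^u)\geq\Ex_s\Fh(g^s).
$$
The variables $X_1,\ldots,X_{k-1}$ are determined by $\theta,u_1,\ldots,u_{k-1}$.
Applying Lemma~\ref{lem:chain}(i) for each fixed $u_1,\ldots,u_{k-1}$, and then
concavity of~$h$, we get
\begin{align*}
H(X_k\mid X_1,\ldots,X_{k-1})
&\geq H(X_k\mid\theta,u_1,\ldots,u_{k-1})\\
&\geq\Ex_u\,h(\alpha^{k,u},\beta^{k,u})-\log2\\
&\geq\Ex_s\,h(\alpha^{k,s},\beta^{k,s})-\log2.
\end{align*}
The chain rule now gives $\Ex F(D)+H(D)\geq\Psi(g)-w\log2$. By Jensen's
inequality, the left-hand side is at most $\log\sum_{D'}e^{F(D')}$.
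\end{proof}

The second part gives a bound in the opposite direction, which holds at every
prefix. Write $xa$ for the sequence obtained by appending $a$ to~$x$. Sums over
$a$ are restricted to those values for which $xa$ is a prefix. This condition is
easy to test: the downset generated by the elements that $xa$ includes must avoid
the elements that it excludes.

\begin{lemma}\label{lem:lower}
If $x$ is a prefix of length less than $w$, then
$$
\sum_ae^{\Lambda(xa)}\leq e^{\Lambda(x)+1}.
$$
\end{lemma}

\begin{proof}
Let $x$ have length $k-1$. For each $a$, let $g_a$ be an optimal plan respecting
$xa$. Its profiles on $C_1,\ldots,C_k$ do not depend on~$s$. So averaging $g_a^s$
over $s_1,\ldots,s_k$ gives another plan respecting $xa$, and by concavity this
plan is also optimal. We may therefore assume that $g_a^s$ does not depend on
$s_1,\ldots,s_k$.

Let $\nu$ be the distribution with $\nu(a)$ proportional to $e^{\Lambda(xa)}$, and
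take $\nu_0$, $\nu_1$, $\alpha$ and $\beta$ from Lemma~\ref{lem:chain}(ii). Both
$\nu_0$ and $\nu_1$ are supported within the support of~$\nu$. Define
$$
g^s=\sum_a\nu_{s_k}(a)\,g_a^s.
$$
On $C_1,\ldots,C_{k-1}$ this agrees with~$x$. On $C_k$ its profile is $\alpha$ when
$s_k=0$ and $\beta$ when $s_k=1$. On each later chain, conditions (a) and (b) are
inherited from the plans~$g_a$. So $g$ is a plan respecting~$x$.

The $k$th $h$-term of $g$ is $h(\alpha,\beta)\geq H(\nu)-1$. To the $\Fh$-term and
the later $h$-terms, apply concavity with the weights $\nu_{s_k}(a)$. The
corresponding terms of $g_a$ do not depend on $s_k$, so averaging over $s_k$
replaces these weights by $\nu(a)$. The first $k$ of the $h$-terms of $g_a$ are
zero. Hence
$$
\Lambda(x)\geq\Psi(g)\geq\sum_a\nu(a)\Lambda(xa)+H(\nu)-1
=\log\sum_ae^{\Lambda(xa)}-1.\qedhere
$$
\end{proof}

Iterating Lemma~\ref{lem:lower}, and using Lemma~\ref{lem:upper} and~\eqref{eq:F},
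we see that
\begin{equation}\label{eq:sandwich}
\log Z-w-\tfrac14\leq\Lambda\leq\log Z+w\log2+\tfrac14.
\end{equation}
So a single programme determines $Z$ to within a factor $O((2e)^w)$. To remove
this factor we use the programmes to guide a sequential sampler. This is a
familiar use of recursive upper bounds; see, for example,~\cite{HL}.

Start from the empty prefix. At a prefix $x$ of length less than $w$, move to
$xa$ with probability proportional to the number $z(xa)$ of
Lemma~\ref{lem:solve}. After $w$ steps we have a downset~$D$. Let $\pi(D)$ be the
probability of obtaining it. One run solves at most $n+w$ programmes, so it takes
time $2^{O(w)}\poly(N)$, and it yields the rational number $\pi(D)$ along with~$D$.
By Lemma~\ref{lem:lower}, the step from $x$ to $xa$ has probability at least
$$
\exp\big(\Lambda(xa)-\Lambda(x)-1-\tfrac2{25}\big)
\geq\tfrac13\exp\big(\Lambda(xa)-\Lambda(x)\big).
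$$
The product telescopes, giving $\pi(D)\geq3^{-w}e^{F(D)-\Lambda}$ for every
downset~$D$. Put $K=2\cdot3^wz(\emptyset)$. Since $e^{1/4+1/25}<\frac32$,
inequalities \eqref{eq:F} and~\eqref{eq:sandwich} give
\begin{equation}\label{eq:ratio}
\frac{W(D)}{\pi(D)}\leq K\leq3\cdot6^wZ.
\end{equation}

Now let $Y=W(D)/\pi(D)$, with $D$ drawn from $\pi$. Then $\Ex Y=Z$, and
$\Ex Y^2\leq3\cdot6^wZ^2$ by~\eqref{eq:ratio}. By Chebyshev's inequality, the mean
of $\lceil240\cdot6^w\varepsilon^{-2}\rceil$ independent copies of $Y$ lies in
$(1\pm\varepsilon/4)Z$ with probability at least~$\frac45$. It is enough to
evaluate each $W(D)$ to within a factor $e^{\varepsilon/2}$. The gap between
$\frac45$ and $\frac34$ allows the rational random choices to be simulated with
fair bits in bounded time.

If $W$ is rational and can be evaluated exactly, we may instead accept $D$ with
probability $Y/K$. An accepted downset has distribution exactly $W/Z$, and each
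attempt succeeds with probability $Z/K\geq6^{-w}/3$. We have proved the following.

\begin{theorem}\label{thm:main}
There is a randomised approximation scheme for $\LSM$ that runs in time
$2^{O(w)}\poly(N,1/\varepsilon)$ on partial orders of width~$w$. In particular,
for every constant $c$ there is an FPRAS for instances of width at most
$c\log N$. If $W$ is rational and can be evaluated exactly in polynomial time, then
the distribution $W/Z$ can be sampled exactly in expected time $2^{O(w)}\poly(N)$.
\end{theorem}

One may also ask how much can be done in polynomial time when the width is
unrestricted. For this we shrink the programme from $2^w$ points of $\Ord$
to~$2w+1$.

\begin{theorem}\label{thm:poly}
There is a deterministic polynomial-time algorithm that, given an instance of
$\LSM$ of width $w$, computes positive numbers $Z_-\leq Z\leq Z_+$ with
$Z_+/Z_-\leq2(11w)^w$.
\end{theorem}

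\begin{proof}
Consider points $f$ and $f^{k,b}$ of $\Ord$, for $1\leq k\leq w$ and
$b\in\{0,1\}$. Require that $f^{k,0}+f^{k,1}=2f$, that $f^{k,0}=f^{k,1}$ on
$C_1,\ldots,C_{k-1}$, and that $f^{k,0}\leq f^{k,1}$ on~$C_k$. Let $h_k$ be the
value of $h$ at the profiles of $f^{k,0}$ and $f^{k,1}$ on $C_k$, and let
$\Lambda'$ be the maximum of
$$
\frac1{2w}\sum_{k,b}\Fh(f^{k,b})+\sum_kh_k .
$$
The proof of Lemma~\ref{lem:solve} approximates $e^{\Lambda'}$ to within a factor
$e^{1/25}$ in polynomial time.

Given a plan $g$, take $f=\Ex_s\,g^s$ and $f^{k,b}=\Ex_s[g^s\mid s_k=b]$. These
points satisfy the constraints, and concavity shows that $\Lambda'\geq\Lambda$.

Conversely, given feasible points $f^{k,b}$, put $g^s=\frac1w\sum_jf^{j,s_j}$. This
is a plan, and $\Ex_s\Fh(g^s)\geq\frac1{2w}\sum_{k,b}\Fh(f^{k,b})$. Fix~$k$. Let
$\rho_a$ and $\Delta_a$ be the quantities \eqref{eq:rho} that define $h_k$, and let
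$\rho_a^s$ and $\Delta_a^s$ be those that define $h(\alpha^{k,s},\beta^{k,s})$.
Every index $j$ contributes a non-negative amount to $\Delta_a^s$, and $j=k$
contributes $\Delta_a/w$. So $\Delta_a^s\geq\Delta_a/w$. Next, $\rho$ is the
distribution given by the profile of $f$ on~$C_k$. Since $f^{j,0}+f^{j,1}=2f$ for
each~$j$, we have $\rho_a^s\leq2\rho_a$ and $\Ex_s\rho_a^s=\rho_a$. Hence
$$
\Ex_s\,h(\alpha^{k,s},\beta^{k,s})
\geq\Ex_s\sum_{a:\rho_a>0}\rho_a^s\log\frac{\Delta_a}{2w\rho_a}=h_k-\log(2w).
$$
Thus $\Lambda\leq\Lambda'\leq\Lambda+w\log(2w)$. Together with
\eqref{eq:sandwich}, this places $Z$ in an interval whose endpoints have ratio
$e^{1/2+2/25}(4ew)^w<2(11w)^w$.
\end{proof}

\section{Independent sets and the Ising model}

Let $G=(U\cup V,E)$ be a bipartite graph, and write $\Gamma(S)$ for the set of
neighbours of $S\subseteq U$. Let $U'$ be the set of vertices in $U$ of degree at
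least six, and let $U''=U\setminus U'$. Define $w(G)$ to be the largest number of
vertices in $U'$ such that none of their neighbourhoods contains another. Order
$U'$ by inclusion of neighbourhoods, breaking ties by a fixed linear order, and
partition it into $w=w(G)$ chains. Let $P$ be the disjoint union of these chains.

Classify the independent sets $I$ of $G$ by the downset $D$ of $P$ that
$I\cap U'$ generates. If $D$ has coordinates $x_1,\ldots,x_w$, there are
$$c(x)=\prod_{k=1}^w2^{\max(x_k-1,0)}$$
choices for $I\cap U'$, and each has neighbourhood $\Gamma(D)$. So the class of $D$
has size
$$
W(D)=c(x)\sum_{S\subseteq U''}2^{|V\setminus\Gamma(D\cup S)|}.
$$
The function $|\Gamma(\cdot)|$ is submodular, so the summand is log-supermodular in
$D\cup S$. Summing out variables preserves log-supermodularity, by the four
functions theorem~\cite{AD}. So does multiplying by $c(x)$, which is a product of
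functions of single coordinates. Thus $W$ is log-supermodular.

The sum over $S$ counts the independent sets of the graph induced on
$U''\cup(V\setminus\Gamma(D))$. Liu and Lu~\cite{LL} give a deterministic fully
polynomial approximation scheme for $\BIS$ on graphs in which one side has maximum
degree at most five. This supplies the routine for evaluating~$W$, and also deals
with the case $U'=\emptyset$. Theorem~\ref{thm:main} now gives the following.

\begin{corollary}\label{cor:bis}
There is a randomised approximation scheme for $\BIS$ that runs in time
$2^{O(w(G))}\poly(n,1/\varepsilon)$ on graphs $G$ with $n$ vertices. It is an FPRAS
on any class of graphs with $w(G)=O(\log n)$.
\end{corollary}

Approximation is essential here.

\begin{theorem}\label{thm:hard}
Solving $\BIS$ exactly, with parameter $w(G)$, is $\mathsf{W[1]}$-hard under
parameterised Turing reductions.
\end{theorem}

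\begin{proof}
We reduce from the multicoloured clique problem, which is
$\mathsf{W[1]}$-hard~\cite{FHRV}. The input is a graph with $w\geq2$ vertex classes,
each identified with $\{1,\ldots,q\}$, and the question is whether some clique
meets every class. For $i<j$, let $e_{ij}(a,b)$ be $1$ if vertex $a$ of class $i$ is
adjacent to vertex $b$ of class~$j$. Let it be $0$ otherwise, including when $a$ or
$b$ lies in $\{0,q+1\}$. For $0\leq a,b\leq q$, put
$$
m_{ij}(a,b)=w^2+e_{ij}(a,b)-e_{ij}(a+1,b)-e_{ij}(a,b+1)+e_{ij}(a+1,b+1)>0.
$$

For a positive integer $t$, construct $G_t$ as follows. The side $U$ consists of
vertices $u_{i,a}$, for $1\leq i\leq w$ and $1\leq a\leq q$. For all $i<j$ and
$0\leq a,b\leq q$, the side $V$ contains $t\,m_{ij}(a,b)$ vertices whose
neighbours are the $u_{i,a'}$ with $a'>a$ and the $u_{j,b'}$ with $b'>b$. The
neighbourhood of $u_{i,a}$ increases with $a$, so $w(G_t)\leq w$.

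Given a subset of $U$, let $x_i$ be the largest $a$ for which it contains
$u_{i,a}$, or $0$ if there is none. The number of vertices in $V$ with no neighbour
in the subset is $tM(x)$, where
\begin{align*}
M(x)&=\sum_{i<j}\sum_{a=x_i}^q\sum_{b=x_j}^qm_{ij}(a,b)\\
&=w^2\sum_{i<j}(q+1-x_i)(q+1-x_j)+\sum_{i<j}e_{ij}(x_i,x_j).
\end{align*}
So $G_t$ has $\sum_xc(x)(2^t)^{M(x)}$ independent sets. This is a polynomial in
$2^t$ of degree $\poly(w,q)$, and its coefficients can be recovered by
interpolation from polynomially many values of~$t$. Since $c(x)>0$ and
$\binom w2<w^2$, the required clique exists if and only if some exponent congruent
to $\binom w2$ modulo $w^2$ has a non-zero coefficient.
\end{proof}

Finally, Theorem~\ref{thm:main} applies to integrals of totally positive densities,
because refining a grid lengthens the chains without changing the width. For an
example, take a ferromagnetic Ising model on $m$ spins with arbitrary fields $b_i$
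and interaction matrix $AA^{\mathsf T}$, where $A$ is a non-negative $m\times w$
matrix. Its partition function is
$$
\sum_{\sigma\in\{\pm1\}^m}e^{\|A^{\mathsf T}\sigma\|^2/2+b\cdot\sigma}
=(2\pi)^{-w/2}\int_{\mathbb R^w}e^{-\|y\|^2/2}
\prod_{i=1}^m2\cosh\big(b_i+(Ay)_i\big)\,dy .
$$
The logarithm of the integrand has non-negative mixed second derivatives, so it is
supermodular. Let $R=\sum_{i,j}A_{ij}+\sqrt{2\log(16w/\varepsilon)}$. After
normalisation, the integrand is a mixture of standard Gaussians centred at the
points $A^{\mathsf T}\sigma$. So all but a fraction $\varepsilon/8$ of its mass lies
in $[-R,R]^w$. On that box, each partial derivative of its logarithm is at most $2R$
in absolute value. A grid of mesh $\varepsilon/(16wR)$ or a little less therefore
gives a Riemann sum within a factor $e^{\varepsilon/8}$ of the integral over the
box, and this sum is an instance of $\LSM$ of width~$w$.

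If the entries of $A$ and $b$ are polynomially bounded rationals, it follows that
the partition function has an FPRAS whenever $w=O(\log m)$. The low-rank algorithm
of Koehler, Lee and Risteski~\cite{KLR} allows $A$ to have entries of both signs,
but takes time $m^{O(w)}$.

\end{document}
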